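# Semi-parametric estimation of shifts: a short proof of asymptotic normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamboa, Loubes and Maza estimate the shifts between noisy translates of an unknown periodic function by minimizing a weighted Fourier contrast, and prove that the estimator is asymptotically Gaussian. We give a short and elementary proof of their theorem. The triangle inequality yields the parametric rate directly, and dominated convergence identifies the limit. The argument needs no preliminary consistency result, no gradient and no Hessian matrix. It also weakens the assumptions on both the weights and the function.

## 1. Introduction

Curves recorded on different individuals often show one and the same event at different times. The delays must then be estimated before the curves can be averaged. A basic model for this situation is

$$Y_{mj}=f(t_m-\theta_j^*)+\varepsilon_{mj},\qquad m=1,\dots,n,\quad j=1,\dots,J, \tag{1}$$

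where the periodic function $f$ is a nuisance parameter and the shifts $\theta_j^*$ are to be estimated. It is a special case of the shape invariant model of Lawton, Sylvestre and Maggio [5].

Gamboa, Loubes and Maza in [4] choose the shifts that make the rephased Fourier coefficients of the curves least dispersed. Their main result, Theorem 3.1 of [4], is a central limit theorem for this estimator. Its proof first establishes consistency, using exponential inequalities on a fine grid. It then expands the estimating equation. This calls for a limit theorem for the gradient, the uniform convergence of the random Hessian matrix, and the inversion of its limit. Vimond in [9] follows the same scheme for an efficient profile likelihood estimator. The Hessian also enters the risk bounds of Bigot and Gendre in [2], where $J$ may grow. Bigot, Loubes and Vimond in [3] extend the estimator and its asymptotic normality to compact Lie groups.

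Our starting point is that the assumptions of [4, Theorem 3.1] force the weights to be square summable. The entire weighted noise then has norm of order $n^{-1/2}$, and rephasing does not change this norm. Since the contrast is the square of a seminorm, one triangle inequality controls the noise for all shifts at once. Moreover, the noise can be drawn once for all $n$, so that the rest of the proof is a deterministic passage to the limit in a series.

Obtaining the rate from the triangle inequality and then linearizing inside the norm is the classical strategy for minimum distance estimators; see Wolfowitz [10] for these estimators, and Pollard [8], Millar [6], and Pakes and Pollard [7] for the strategy. Our lower bound on the noiseless contrast is a quantitative form of the coprimality argument of [4]. A bound of the same kind, for small shifts and a nonzero first Fourier coefficient, is due to Bigot and Charlier [1, Proposition 4.1]. We borrow these ideas, but we use no result from the cited papers.

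Section 2 presents the model and the estimator. For completeness, it also reproves the consistency theorem of [4], which allows more general weights and is not needed afterwards. Section 3 contains the main theorem and its proof, and Section 4 draws two consequences. Three lemmas are stated in Section 5 and proved in Section 6. Only the first two concern the main theorem.

## 2. Semi-parametric estimation of shifts

### 2.1. Model

Let $J\ge2$ be fixed, let $n$ be odd, and let $t_m=(m-1)T/n$. The function $f$ is real, $T$-periodic and integrable over a period, with Fourier coefficients $c_l=\frac1T\int_0^Tf(t)e^{-2i\pi lt/T}dt$. The errors $\varepsilon_{mj}$ are independent $\mathcal N(0,1)$ variables. Put $\alpha_j^*=2\pi\theta_j^*/T$. The theorems of [4] concern the Fourier version of (1),

$$d_{jl}=e^{-il\alpha_j^*}c_l+w_{jl},\qquad j=1,\dots,J,\quad |l|<n/2, \tag{2}$$

where $w_{jl}=\frac1n\sum_m\varepsilon_{mj}e^{-2i\pi lt_m/T}$. Setting $\xi_{jl}=\sqrt n\,e^{il\alpha_j^*}w_{jl}$, we obtain

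$$d_{jl}=e^{-il\alpha_j^*}\Big(c_l+\frac{\xi_{jl}}{\sqrt n}\Big). \tag{3}$$

The $\xi_{jl}$ with $l\ge0$ are independent, and $\xi_{j,-l}=\overline{\xi_{jl}}$. For $l\ge1$, their real and imaginary parts are independent $\mathcal N(0,1/2)$ variables, while $\xi_{j0}$ is $\mathcal N(0,1)$.

This description does not involve $n$, and the theorems below depend only on the law of the data for each $n$. We may therefore assume that **(3) holds for all $n$ with one infinite array $(\xi_{jl})$**.

### 2.2. Identifiability

The phases are determined at best modulo $2\pi$ and up to a common constant. Accordingly, we measure a displacement $u=\alpha-\alpha^*$ by

$$\rho(u)=\max_j\big|e^{i(u_j-u_1)}-1\big|.$$

The parameter set $A$ is a compact subset of $\mathbb R^J$ or of the torus $(\mathbb R/2\pi\mathbb Z)^J$ such that

$$\{\alpha\in A:\ \rho(\alpha-\alpha^*)=0\}=\{\alpha^*\}. \tag{4}$$

This is condition (6) of [4]. The main theorem concerns $A_1=\{\alpha\in[-\pi,\pi[^J:\alpha_1=0\}$, viewed in the torus.

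### 2.3. Estimation

For $x\in\mathbb C^J$, denote the empirical variance of its coordinates by

$$V(x)=V[x_j]=\frac1J\sum_{j=1}^J\Big|x_j-\frac1J\sum_{k=1}^Jx_k\Big|^2 .$$

In the bracket notation, the running index is always $j$. The function $\sqrt V$ is a Euclidean seminorm which vanishes exactly on constant vectors, and

$$\frac1{2J}\max_j|x_j-x_1|^2\ \le\ V(x)\ \le\ \frac1J\sum_{j=1}^J|x_j|^2. \tag{5}$$

Let $(\delta_l)_{l\in\mathbb Z}$ be bounded weights with $\delta_0=0$ and $|\delta_{-l}|=|\delta_l|$. In [4], they are the Fourier coefficients of a bounded measure. Throughout, we suppose that

$$\gcd\{l:\ \delta_lc_l\neq0\}=1. \tag{6}$$

This holds in particular if the set contains two coprime integers, which is assumption (8) of [4]. The estimator $\hat\alpha_n$ is any measurable minimizer over $A$ of the contrast

$$M_n(\alpha)=\sum_{|l|<n/2}|\delta_l|^2\,V\big[e^{il\alpha_j}d_{jl}\big].$$

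By (3),

$$M_n(\alpha^*+u)=\sum_{|l|<n/2}|\delta_l|^2\,V\Big[e^{ilu_j}c_l+e^{ilu_j}\frac{\xi_{jl}}{\sqrt n}\Big]. \tag{7}$$

The noiseless counterpart of (7), which vanishes at $u=0$, is

$$K_n(u)=\sum_{|l|<n/2}|\delta_l|^2\,V\big[e^{ilu_j}c_l\big].$$

The next statement contains Theorem 2.1 of [4]. A reader interested only in asymptotic normality may go directly to Section 3.

**Theorem 2.1** *If $\sum_l|\delta_l|^4|c_l|^2<\infty$, then $\hat\alpha_n\to\alpha^*$ in probability.*

**Proof 2.2 (Proof of Theorem 2.1)** We have $J^2V(x)=(J-1)\sum_j|x_j|^2-\sum_{j\ne k}x_j\overline{x_k}$, and rephasing preserves each $|x_j|$. Hence

$$M_n(\alpha^*+u)=K_n(u)+\Lambda_n-\frac1{J^2}\sum_{j\ne k}(L_{jk}+P_{jk})(u_j-u_k),$$

where $\Lambda_n$ does not depend on $u$, and

$$L_{jk}(s)=\frac1{\sqrt n}\sum_{|l|<n/2}|\delta_l|^2\big(\overline{c_l}\,\xi_{jl}+c_l\overline{\xi_{kl}}\big)e^{ils},\qquad P_{jk}(s)=\frac1n\sum_{|l|<n/2}|\delta_l|^2\xi_{jl}\overline{\xi_{kl}}\,e^{ils}. \tag{8}$$

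The inequality $M_n(\hat\alpha_n)\le M_n(\alpha^*)$ thus gives

$$K_n(\hat\alpha_n-\alpha^*)\le2\max_{j\ne k}\big(\|L_{jk}\|_\infty+\|P_{jk}\|_\infty\big).$$

By Lemmas 5.3 and 5.1, $\rho(\hat\alpha_n-\alpha^*)\to0$ in probability. By compactness and (4), $\rho(\alpha-\alpha^*)$ is bounded away from zero for $\alpha\in A$ outside any neighborhood of $\alpha^*$. The result follows. ∎

## 3. Asymptotic normality

We now take $A=A_1$, so that $\hat\alpha_{n,1}=\alpha_1^*=0$. Differences of angles are represented in $[-\pi,\pi[$.

**Theorem 3.1** *Assume that*

$$\sum_{l\in\mathbb Z}|\delta_l|^2<\infty\qquad\text{and}\qquad S:=\sum_{l\in\mathbb Z}|\delta_l|^2l^2|c_l|^2<\infty. \tag{9}$$

*Then*

$$\sqrt n\,\big(\hat\alpha_{n,j}-\alpha_j^*\big)_{2\le j\le J}\ \xrightarrow[n\to\infty]{\mathcal D}\ \mathcal N_{J-1}(0,\Gamma), \tag{10}$$

*with*

$$\Gamma=\gamma\,(I_{J-1}+U_{J-1}),\qquad \gamma=\frac1{S^2}\sum_{l\in\mathbb Z}|\delta_l|^4l^2|c_l|^2 .$$

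*Here $I_{J-1}$ is the identity matrix and $U_{J-1}$ is the matrix of ones. In particular, (10) holds under the assumptions of [4, Theorem 3.1], namely*

$$0<S<\infty,\qquad\sum_{l\in\mathbb Z}|\delta_l|^2l^4|c_l|^2<\infty,\qquad\sum_{|l|\le n}|\delta_l|^4l^4=o(n^2). \tag{11}$$

**Remark 3.2** If no $\alpha_j^*$ equals $-\pi$, then (10) also holds for ordinary differences of real numbers, since they agree with the angular differences with probability tending to one. If some $\alpha_j^*$ equals $-\pi$, the ordinary difference is nonnegative, so the statement has to be read modulo $2\pi$, here as in [4].

**Proof 3.3 (Proof of Theorem 3.1)** By Lemma 5.2, (11) implies (9). So assume (9), and note that $S>0$ by (6). The random variable

$$R^2=\frac1J\sum_{j=1}^J\sum_{l\in\mathbb Z}|\delta_l\xi_{jl}|^2$$

has expectation $\sum_l|\delta_l|^2$, hence is almost surely finite. Fix an outcome for which it is finite. Put

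$$\hat u_n=\hat\alpha_n-\alpha^*,\qquad \hat h_n=\sqrt n\,\hat u_n,\qquad Q_n(h)=nM_n(\alpha^*+h/\sqrt n).$$

By periodicity, $\hat h_n$ minimizes $Q_n$ over $H=\{h\in\mathbb R^J:h_1=0\}$.

*i) The sequence $(\hat h_n)$ is bounded.* The triangle inequality in (7), together with the upper bound in (5), gives

$$\Big|\sqrt{M_n(\alpha^*+u)}-\sqrt{K_n(u)}\Big|\le\frac R{\sqrt n}\qquad\text{for every }u.$$

Since $M_n(\hat\alpha_n)\le M_n(\alpha^*)$ and $K_n(0)=0$, it follows that $\sqrt{K_n(\hat u_n)}\le2R/\sqrt n$. Lemma 5.1 and the inequality $|s|\le\frac\pi2|e^{is}-1|$ on $[-\pi,\pi]$ now yield

$$\max_j|\hat h_{n,j}|\le\pi CR\qquad(n\ge n_0). \tag{12}$$

*ii) Its cluster points minimize a quadratic function.* Subtracting $c_l$ from every coordinate does not change $V$, so (7) becomes

$$Q_n(h)=\sum_{|l|<n/2}|\delta_l|^2\,V\Big[\sqrt n\big(e^{ilh_j/\sqrt n}-1\big)c_l+e^{ilh_j/\sqrt n}\xi_{jl}\Big].$$

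If $\max_j|h_j|\le B$, then (5) and $|e^{is}-1|\le|s|$ bound the $l$-th term by

$$2B^2|\delta_l|^2l^2|c_l|^2+\frac2J\sum_{j=1}^J|\delta_l\xi_{jl}|^2.$$

These bounds sum to $2B^2S+2R^2<\infty$. By dominated convergence, whenever $h_n\to h$, possibly along a subsequence,

$$Q_n(h_n)\longrightarrow Q(h):=\sum_{l\in\mathbb Z}|\delta_l|^2\,V\big[ilc_lh_j+\xi_{jl}\big].$$

Passing to the limit in $Q_n(\hat h_n)\le Q_n(h)$, for each $h\in H$, shows that every cluster point of $(\hat h_n)$ minimizes $Q$ over $H$.

*iii) The minimizer is unique and Gaussian.* Set

$$\zeta_j=\frac1S\sum_{l\in\mathbb Z}|\delta_l|^2\,\mathfrak{Re}\big(\overline{ilc_l}\;\xi_{jl}\big),$$

a series which converges absolutely by the Cauchy–Schwarz inequality. Let $h_\bullet$ be the mean of the $h_j$. Expanding the squares,

$$Q(h)-Q(0)=S\,V(h)+\frac{2S}J\sum_{j=1}^J(h_j-h_\bullet)\zeta_j=S\,V(h+\zeta)-S\,V(\zeta).$$

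So $Q$ is minimal exactly when $h+\zeta$ is a constant vector. On $H$, this means $h_j=\zeta_1-\zeta_j$. The bounded sequence $(\hat h_n)$ therefore has a single cluster point, and

$$\hat h_{n,j}\longrightarrow\zeta_1-\zeta_j\qquad\text{almost surely.} \tag{13}$$

The $\zeta_j$ are independent centered Gaussian variables. In the series defining $\zeta_j$, the terms of indices $l$ and $-l$ are equal, whence

$$\operatorname{Var}\zeta_j=\frac4{S^2}\sum_{l\ge1}|\delta_l|^4\,\frac{l^2|c_l|^2}2=\gamma.$$

Thus $(\zeta_1-\zeta_j)_{2\le j\le J}$ is a centered Gaussian vector with variances $2\gamma$ and covariances $\gamma$. This proves (10). ∎

**Practical choice of the weights**

Take $\delta_l=|l|^{-\beta}$ for $l\ne0$. Assumption (9) asks that $\beta>1/2$ and $\sum_{l\neq0}|l|^{2-2\beta}|c_l|^2<\infty$. Assumption (11) asks that $\beta>3/4$ and $\sum_{l\neq0}|l|^{4-2\beta}|c_l|^2<\infty$. One derivative of $f$ is thus saved. For instance, $\beta=1$ is admissible for every square integrable $f$ satisfying (6), whereas (11) needs $\beta\ge2$ to cover this class.

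**Remark 3.4** For errors of variance $\sigma^2$, the $\xi_{jl}$ and the $\zeta_j$ are multiplied by $\sigma$, so $\Gamma$ becomes $\sigma^2\Gamma$. The appendix of [4] computes with a slightly different noise: the $\xi_{jl}$ are independent over all $l\in\mathbb Z$, with independent $\mathcal N(0,1)$ real and imaginary parts. Our proofs cover this convention too. One has $\mathbb E|\xi_{jl}|^2=2$, the indices $l$ and $-l$ need not be grouped, and again $\operatorname{Var}\zeta_j=\gamma$.

## 4. Applications

We keep the assumptions of Theorem 3.1 and record two consequences of its proof.

**Quadratic risk**

The constants $C$ and $n_0$ in (12) are deterministic, and $\mathbb ER^2<\infty$. Hence the convergence (13) also holds in $L^2$, and

$$n\,\mathbb E\big[(\hat\alpha_{n,j}-\alpha_j^*)(\hat\alpha_{n,k}-\alpha_k^*)\big]\longrightarrow\gamma\,(1+\mathbf 1_{j=k}),\qquad 2\le j,k\le J.$$

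So $\Gamma$ is also the limit of the normalized mean squared error matrix.

**Sampled curves**

Model (2) neglects discretization. Suppose that $f$ is continuous and that $\sum_l|l|^{2r}|c_l|^2<\infty$ for some $r>1/2$, so that its Fourier series converges absolutely. The exact discrete Fourier coefficients of the data (1) are then $d_{jl}+b_{jl}$, where

$$b_{jl}=\sum_{k\ne0}c_{l+kn}\,e^{-i(l+kn)\alpha_j^*}.$$

For $|l|<n/2$ we have $|l+kn|\ge|k|n/2$. The Cauchy–Schwarz inequality gives $b_{jl}=O(n^{-r})$ uniformly in $j$ and $l$, so

$$\eta_n^2:=\frac nJ\sum_{j=1}^J\sum_{|l|<n/2}|\delta_lb_{jl}|^2\longrightarrow0.$$

By the triangle inequality, using the exact coefficients changes $\sqrt{Q_n}$ by at most $\eta_n$ at every point. Step i) then holds with $R+\eta_n$ in place of $R$, and the limit in step ii) is unchanged. Hence (10) also holds for the estimator computed from the sampled curves.

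## 5. Technical Lemmas

The first lemma says that the noiseless contrast controls the displacement.

**Lemma 5.1** *Under (6), there are constants $C$ and $n_0$ such that $\rho(u)\le C\sqrt{K_n(u)}$ for all $u\in\mathbb R^J$ and all $n\ge n_0$.*

The second serves only to compare our assumptions with those of [4].

**Lemma 5.2** *If $\sum_{|l|\le n}|\delta_l|^4l^4=O(n^2)$, then $\sum_l|\delta_l|^2<\infty$.*

The third is used only for Theorem 2.1.

**Lemma 5.3** *If $(\delta_l)$ is bounded and $\sum_l|\delta_l|^4|c_l|^2<\infty$, then for $j\ne k$ the polynomials in (8) satisfy $\|L_{jk}\|_\infty\to0$ and $\|P_{jk}\|_\infty\to0$ in probability.*

## 6. Appendix

**Proof 6.1 (Proof of Lemma 5.1)** By (6) and Bézout's identity, there are a finite set $F\subset\{l:\delta_lc_l\ne0\}$ and integers $p_l$ with $\sum_{l\in F}p_l\,l=1$. Let $n>2\max_{l\in F}|l|$ and $z=e^{i(u_j-u_1)}$. Keeping only the $l$-th term of $K_n(u)$ and using (5), we get

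$$|\delta_lc_l|\,|z^l-1|\le\sqrt{2JK_n(u)}\qquad(l\in F).$$

On the unit circle, $|ab-1|\le|a-1|+|b-1|$ and $|a^{-1}-1|=|a-1|$. Since $z=\prod_{l\in F}(z^l)^{p_l}$,

$$|z-1|\le\sum_{l\in F}|p_l|\,|z^l-1|\le\Big(\sqrt{2J}\sum_{l\in F}\frac{|p_l|}{|\delta_lc_l|}\Big)\sqrt{K_n(u)}.\qquad∎$$

**Proof 6.2 (Proof of Lemma 5.2)** For $N=2,4,8,\dots$, the Cauchy–Schwarz inequality gives

$$\sum_{N/2<|l|\le N}|\delta_l|^2\le\frac4{N^2}\,\sqrt N\,\Big(\sum_{|l|\le N}|\delta_l|^4l^4\Big)^{1/2}=O(N^{-1/2}).$$

These bounds are summable over the powers of two. ∎

**Proof 6.3 (Proof of Lemma 5.3)** For any fixed $N$, the Cauchy–Schwarz inequality gives

$$\mathbb E\|L_{jk}\|_\infty\le\frac2{\sqrt n}\sum_{|l|<n/2}|\delta_l|^2|c_l|\le\frac2{\sqrt n}\sum_{|l|\le N}|\delta_l|^2|c_l|+2\Big(\sum_{|l|>N}|\delta_l|^4|c_l|^2\Big)^{1/2}.$$

Letting $n\to\infty$ and then $N\to\infty$ proves the first claim.

After grouping the indices $l$ and $-l$, $nP_{jk}(s)$ is a sum of at most $n$ independent centered variables with uniformly bounded fourth moments. So $\mathbb E|P_{jk}(s)|^4=O(n^{-2})$, uniformly in $s$. The trigonometric polynomial $P_{jk}^2$ has fewer than $2n$ coefficients. The Cauchy–Schwarz inequality and Parseval's identity therefore give the classical Nikolskii bound

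$$\|P_{jk}\|_\infty^4=\|P_{jk}^2\|_\infty^2\le2n\int_0^{2\pi}|P_{jk}(s)|^4\,\frac{ds}{2\pi}.$$

Taking expectations, $\mathbb E\|P_{jk}\|_\infty^4=O(1/n)$, which proves the second claim. ∎
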